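# Warped AdS₆ solutions with mutually non-local seven-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every web of five-branes and seven-branes whose divisor class is nef and big is described, up to Hanany–Witten moves, by a global warped $AdS_6\times S^2$ solution of type IIB supergravity. The charges of the seven-branes are arbitrary. In particular, we obtain solutions with non-commuting monodromies, which answers a question of D'Hoker, Gutperle and Uhlemann.

## 1. Introduction

By a *local solution* on a Riemann surface we mean a pair of holomorphic functions $F=(a,b)$ and a real function $s$ such that
$$
s>0,\qquad \operatorname{Im}(\overline{a'}\,b')>0,\qquad ds=-\langle y,dx\rangle, \tag{1}
$$
where $x=(\operatorname{Im}a,\operatorname{Im}b)$ and $y=(-\operatorname{Re}b,\operatorname{Re}a)$. By [6], these data define a solution of type IIB supergravity with sixteen supersymmetries, on $AdS_6\times S^2$ warped over the surface. In the notation of [6–8] we have $\mathcal A_\pm=\pm a+ib$, $\kappa^2=4\operatorname{Im}(\overline{a'}b')$ and $\mathcal G=8s$. The *dualities* are the substitutions $F\mapsto TF+iv$ with $T\in SL_2(\mathbb Z)$ and $v\in\mathbb R^2$. A choice of an oriented basis of $\mathbb Z^2$ is called a *frame*.

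A puncture is a *seven-brane of type $I_k$ and charge $n$* if, in a frame where $n=(1,0)$ and in some local coordinate $w$,
$$
a=ic+w\quad(c\in\mathbb R),\qquad \frac{db}{da}=\frac{k}{2\pi i}\log w+\text{holomorphic}. \tag{2}
$$
These are the punctures of [8, §3]. At a seven-brane of one of the other Kodaira types, after an imaginary translation, $F$ tends to $0$ and has linear monodromy, and one of the following holds:

- $a=w^{1/2}$ and $db/da$ is as in (2), in a suitable frame (type $I_k^*$, $k>0$);
- the monodromy has finite order, $db/da$ has a limit $\tau_0$ with $\operatorname{Im}\tau_0>0$, and $b-\bar\tau_0a=w^\alpha$ with $0<\alpha<1$ (types $I_0^*,II,III,IV,II^*,III^*,IV^*$).

A *global solution* is a local solution on the open disc with finitely many punctures, all of them seven-branes, where $F$ is multivalued with monodromy by dualities. We require that $s$ is single-valued and tends to $0$ at the boundary circle. We also require that $dF$ extends across this circle, is real along it, and has at most simple poles there. The poles are five-branes, and the residues are their charges. Thus the regularity conditions of [8, §2.2] are satisfied.

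Global solutions with commuting monodromies are constructed in [8], and §6 of that paper asks for an extension to non-commuting ones. The main result of this paper (Theorem 1.1 below) gives such an extension, with all the charges prescribed by a brane web.

Let $h_K$ be the support function of a convex set $K$, let $|K|$ be its area, and put $(p,q)^\perp=(-q,p)$. A *web* consists of a convex lattice polygon $P$ and pairs $(n_i,c_i)$, $i=1,\dots,q$, where $n_i\in\mathbb Z^2$ is primitive, $c_i\in\mathbb Z$, and $\ell_i=h_P(n_i)-c_i\ge0$. The polygon is dual to a junction of five-branes. The $i$-th seven-brane has charge $n_i$, and $\ell_i$ five-branes end on it (see [1, 3]).

Following [1], we attach a surface to a web. A *fan* will always be complete and regular, and will contain the $n_i$ and the outer normals of $P$. We index the boundary curves of its toric surface so that the monomial $z^m$ has order $-\langle n,m\rangle$ along the curve with index $n$. For each $i$ we blow up a very general point of the curve with index $n_i$. This gives a surface $Y$ with exceptional curves $E_i$ and an anticanonical cycle $D=\sum D_n$, the strict transform of the boundary. Put
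$$
L=\sum_n h_P(n)D_n+\sum_i c_iE_i .
$$
Then $L^2=2|P|-\sum\ell_i^2$, and $L\cdot D_n$ is the number of five-branes of charge $n$ which do not end on a seven-brane. The consistency of a web in the sense of [1] implies that $L$ is nef.

Two webs are *equivalent* if they present the same triple $(Y,D,L)$, up to blow-ups of nodes of $D$. This is the equivalence generated by Hanany–Witten moves and changes of lattice coordinates (see [1, 13]).

**Theorem 1.1.** *Suppose that the divisor $L$ of a web is nef and $L^2>0$. Then there exist an equivalent web $(P;(n_i,c_i))$, a point $x_0\in\operatorname{int}P$ with $\langle n_i,x_0\rangle\le c_i$ for all $i$, and a global solution with the following properties. The function $s$ has a unique maximum point $o$. After the disc is cut along finitely many arcs joining the punctures to the boundary, $F$ has a branch with $F(o)=ix_0$ in terms of which:*

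*(i) there is one pole for each $n$ with $L\cdot D_n>0$, the residue of $dF$ at it is $\frac1\pi(L\cdot D_n)\,n^\perp$, and there are no other poles;*

*(ii) each pair $(n,c)$ which occurs $k>0$ times in the web and satisfies $\langle n,x_0\rangle<c<h_P(n)$ gives one seven-brane of type $I_k$ and charge $n$, at which $\langle n,F\rangle=ic$;*

*(iii) the only other possible puncture is $o$. Its monodromy is the ordered product of the monodromies of the seven-branes with $c_i=\langle n_i,x_0\rangle$. If there are none, then $o$ is a regular point.*

The theorem is proven in §5. Seven-branes with $\ell_i=0$ are detached from the web, and they do not appear in the solution. For large polygons neither the moves nor the puncture at $o$ are needed (see §6):

**Proposition 1.2.** *Let $P_0$ be a convex lattice polygon, let each $n_i$ be the outer normal of one of its sides, and fix integers $\ell_i>0$. For all large $d$, the conclusion of Theorem 1.1 holds for the web with $P=dP_0$ and these $n_i,\ell_i$, without passing to an equivalent web, and $o$ is a regular point.*

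Seven-branes of type $I_k$ with non-parallel charges have non-commuting monodromies. So we obtain:

**Corollary 1.3.** *Any finite collection of charges is the collection of seven-brane charges of a global solution whose punctures all have the form (2). In particular, there exist global solutions with non-commuting monodromies.*

**Remark 1.4.** The conclusion of the theorem forces $L$ to be nef. Indeed,
$$
L\equiv\sum_n\big(h_P(n)-\langle n,x_0\rangle\big)D_n+\sum_i\big(c_i-\langle n_i,x_0\rangle\big)E_i . \tag{3}
$$
If these coefficients and the numbers $L\cdot D_n$ are non-negative, then $L$ is nef, because $L\cdot E_i=\ell_i\ge0$.

**Remark 1.5.** Let $P$ be the standard triangle with side $d\ge4$. Attach $d$ seven-branes with $\ell_i=1$ to each side. Then $L\cdot D_n=0$ for all $n$ and $L^2=d^2-3d>0$. By (3), applied to the centroid, $L$ is nef. Hence there exist global solutions without any five-brane poles.

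Our solutions are not given by explicit formulas, and we do not prove their uniqueness.

**Question 1.6.** Is the solution in Theorem 1.1 determined, up to duality, by the equivalence class of the web?

## 2. Brane webs, supergravity and the Monge–Ampère equation

This section describes earlier work and the origin of our tools. The proofs do not depend on it.

**Explicit solutions.** (See [7, 8].) Without seven-branes, $dF$ is a rational form. If all the monodromies are powers of one transvection, then one component of $dF$ is still rational, and the other is obtained by adding logarithmic terms. This construction needs a single-valued component of $dF$, which does not exist when the charges span the plane.

**Quotients.** (See [2, 20].) Orientifold planes and seven-branes of types $H_{0,1,2}$ and $E_{6,7,8}$ were obtained by taking quotients, in a generalized sense, of symmetric explicit solutions.

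**The topology of the surface.** Kim [16] recently proved that the Riemann surface must be a disc, both without seven-branes and with mutually local ones. Mutually non-local seven-branes are not treated there.

**The real Monge–Ampère equation.** Conditions (1) say that $s$, as a function of $x$, is concave with Hessian determinant $1$. This correspondence goes back to Jörgens [14]. The same equation on a polygon governs the surface tension of dimer models [15]. With seven-branes it has to be solved on a polygon which is cut and reglued as in Symington's construction [19]. The positions of the singular points are then unknown, and so is the suitable web in the equivalence class.

**The variational method.** We find all these data at once, by maximizing a functional which depends only on $(Y,D,L)$. It is modelled on the energy used for the non-Archimedean Monge–Ampère equation by Boucksom, Favre and Jonsson [4, 5], although we use no results of that theory. The base curves of the maximizer determine the required Hanany–Witten moves.

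## 3. Some properties of anticanonical pairs

We use the Hodge index theorem, the cone theorem and the Zariski decomposition on surfaces (see [17]). Recall that the coefficient of a curve in the negative part of a big divisor is its asymptotic order of vanishing along that curve.

For very general blown-up points, *no curve on $Y$ is disjoint from $D$*. Indeed, a non-zero class orthogonal to all the $D_n$ has non-zero degree on some $E_i$. Hence its restriction to $D$, an element of $\operatorname{Pic}^0D=\mathbb C^*$, varies with the $i$-th point. This is the only property of the points that we need. It persists under *corner blow-ups*, that is, blow-ups of nodes of $D$. These correspond to refinements of the fan.

**Theorem 3.1** (Gross, Hacking, Keel [12, Prop. 1.3]). *After corner blow-ups, any smooth rational surface with an anticanonical cycle has a toric model: it is obtained from a toric surface by blowing up smooth points of the boundary.*

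For our $Y$, the blown-up points of any toric model are distinct, since infinitely near points would give a curve disjoint from $D$. Their number is the Euler characteristic of $Y\setminus D$, which is $q$. If $L$ is nef and big, then so is its direct image on the toric surface. Thus each toric model defines a web equivalent to the given one.

**Lemma 3.2.** *Let $C_1,\dots,C_j\not\subset D$ be irreducible curves with negative definite intersection matrix. Then they are disjoint $(-1)$-curves with $C_i\cdot D=1$. After corner blow-ups they are among the exceptional curves of a toric model. In particular, $j\le q$.*

*Proof.* We have $C_i^2<0$ and $C_i\cdot D>0$. By adjunction, $C_i$ is a $(-1)$-curve and $C_i\cdot D=1$. Negative definiteness makes the curves disjoint. Contract them and apply Theorem 3.1. ∎

Decompositions of the following kind are due to Engel and Friedman [9]. We include a proof for real classes.

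**Lemma 3.3.** *A nef and big $\mathbb R$-divisor $\xi$ on $Y$ is numerically equivalent to $\sum a_nD_n+\sum b_jC_j$, where $a_n,b_j\ge0$ and the $C_j$ are as in Lemma 3.2.*

*Proof.* Choose $a_n\ge0$ with maximal sum such that $\xi-\sum a_nD_n$ is pseudoeffective. Let $A+B$ be the Zariski decomposition of this class, with $A$ nef. By maximality, $B$ contains no $D_n$, and $A-tD_n$ is not pseudoeffective for any $n$ and $t>0$. In particular, $A^2=0$. We must show that $A\equiv0$.

Suppose that $A\cdot D>0$. The face $A^\perp$ of the Mori cone contains $A$, which is negative on the canonical class $-D$. So this face contains a $(-1)$-curve or a fibre of a ruling. Contracting $(-1)$-curves orthogonal to $A$ as long as possible, we find that $A$ is a positive multiple of the fibre $f$ of a $\mathbb P^1$-fibration on $Y$. Since $f\cdot D=2$ and $D$ has at least three components, some $D_n$ lies in a fibre. This contradicts the maximality.

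Hence $A\cdot D_n=0$ for all $n$. Then $A\cdot\xi=0$, and $A\equiv0$ by the Hodge index theorem. ∎

For a non-empty compact convex set $K\subset P$ and a fan $\Delta$, let $K^\Delta\subset P$ be the polygon defined by $\langle n,x\rangle\le h_K(n)$, $n\in\Delta$. Put
$$
Q(K)=|K|-\tfrac12\sum_i\big(h_K(n_i)-c_i\big)_+^2,\qquad
L_K=\sum_{n\in\Delta}h_K(n)D_n+\sum_i\min\big(h_K(n_i),c_i\big)E_i .
$$
Let $\lambda_n$ be the lattice length of the face of $K^\Delta$ with outer normal $n$. Then
$$
L_K\cdot E_i=\big(h_K(n_i)-c_i\big)_+,\qquad L_K\cdot D_n=\lambda_n-\sum_{n_i=n}L_K\cdot E_i,\qquad L_K^2=2Q(K^\Delta). \tag{4}
$$
We call $K$ *nef* if $L_K$ is nef for all sufficiently fine fans. From now on, $L$ is nef and big.

**Lemma 3.4.** *If $K$ is nef and $Q(K)=0$, then $K$ is a polygon, a segment or a point.*

*Proof.* Let $S_K$ be the length measure of $\partial K$, viewed as a measure on the circle of outer unit normals $e$. Suppose that its support is infinite. Choose $2q+1$ disjoint arcs $\Theta$ of length less than $\pi$, each with three points of the support in its interior. On each arc choose a continuous function $0\le\chi\le1$, supported in it and positive at these three points. Then
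$$
\inf_{x\in\mathbb R^2}\int\chi(e)\,\big|h_K(e)-\langle e,x\rangle\big|\,dS_K(e)>0. \tag{5}
$$
Indeed, the integral is coercive in $x$. If it vanished, then $h_K$ would be linear between the two outer points, and the middle point would not be in the support. Since $h_K$ and $S_K$ depend continuously on $K$, the infima (5) are at least some $\delta>0$ for all convex sets close to $K$.

Take a fine fan and then a small $\varepsilon>0$. Apply Lemma 3.3 to $\xi=L_K+\varepsilon L$, and let $h$ be the support function of $K'=K^\Delta+\varepsilon P$. One of the arcs $\Theta$ contains no $n_i$ and no $n$ such that $D_n$ meets some $C_j$. For a ray $n$ in this arc, with neighbours $n^\pm$, we have $n^-+n^++D_n^2\,n=0$ and
$$
h(n^-)+h(n^+)+D_n^2\,h(n)=\xi\cdot D_n=a_{n^-}+a_{n^+}+D_n^2\,a_n .
$$
Hence there is an $x$ such that $a_n=h(n)-\langle n,x\rangle$ for all rays in $\Theta$. Therefore
$$
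\xi^2\ge\sum_{n\in\Theta}a_n\,\xi\cdot D_n=\int_\Theta\big|h(e)-\langle e,x\rangle\big|\,dS_{K'}\ge\delta .
$$
But $\xi^2$ can be made arbitrarily close to $2Q(K)=0$. ∎

We view sections of $mL$ as Laurent polynomials. Let $R_m(K)\subset H^0(Y,mL)$ consist of those whose Newton polygon lies in $mK$. Put
$$V(K)=\limsup_{m\to\infty} m^{-2}\dim R_m(K),\qquad V(\varnothing)=0.$$

**Lemma 3.5.** *(a) If $K\subset K'$, then $0\le V(K')-V(K)\le|K'\setminus K|$.*

*(b) $V(K)\ge Q(K)$, with equality if $K$ is nef.*

*Proof.* Part (a) follows by counting lattice points. On polynomials with Newton polygon in $mK$, the condition along $E_i$ prescribes a multiplicity of at most $m(h_K(n_i)-c_i)_+$ at one point. This gives the inequality in (b).

We have $R_m(K^\Delta)=H^0(Y,\lfloor mL_K\rfloor)$. If $L_K$ is nef, then $V(K^\Delta)=L_K^2/2=Q(K^\Delta)$. Refine the fan and use (a). ∎

## 4. A variational problem

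For a continuous integrable function $\varphi:\mathbb R^2\to[0,\infty)$ and $s\ge0$, put
$$
g_\varphi(x)=\inf_y\big(\varphi(y)+h_P(y)-\langle y,x\rangle\big),\qquad K_s(\varphi)=\{x\in P: g_\varphi(x)\ge s\},
$$
$$
J(\varphi)=\int_0^\infty V\big(K_s(\varphi)\big)\,ds-\int_{\mathbb R^2}\varphi\,dy .
$$
The function $g_\varphi$ is concave, upper semicontinuous and non-negative on $P$.

The functional $J$ *does not depend on the toric model*. Indeed, the fans of two toric models of one pair have rays indexed by the same curves $D_n$. This identifies their $y$-planes by a piecewise linear map which preserves area and is compatible with corner blow-ups. A section of $mL$ lies in $R_m(K_s(\varphi))$ if and only if it vanishes along $D_n$ to order at least $m(s-\varphi(rn))/r$, for all primitive $n$ and all $r>0$. This condition is the same in both models.

For a bounded function $g\ge0$ on $P$, put
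$$
\varphi_g(y)=\sup_{x\in P}\big(g(x)+\langle y,x\rangle\big)-h_P(y).
$$
This function is non-negative and Lipschitz with constant $\operatorname{diam}P$. Its maximum is $\varphi_g(0)=\sup g$, and $K_s(\varphi_g)\supset\{g\ge s\}$. If $g=g_\varphi$, then $\varphi_g\le\varphi$.

**Lemma 4.1.** *$J$ attains its maximum. If $\varphi$ is a maximizer and $g=g_\varphi$ in any toric model, then $\varphi=\varphi_g$, the number $\sigma=\max g=\varphi(0)$ is positive, and $g$ is continuous on $P$ and vanishes on $\partial P$.*

*Proof.* We may take a maximizing sequence of functions of the form $\varphi_g$. For them, $J(\varphi)\le|P|\varphi(0)-c\,\varphi(0)^3$ with a fixed $c>0$. So the sequence is uniformly bounded and uniformly Lipschitz, and a subsequence $\varphi_j$ converges locally uniformly to some $\varphi$.

Limits of points of $K_s(\varphi_j)$ lie in $K_s(\varphi)$. By Lemma 3.5(a), $\limsup V(K_s(\varphi_j))\le V(K_s(\varphi))$. By Fatou's lemma, $\varphi$ is a maximizer. Any maximizer satisfies $\varphi=\varphi_g$, since $\varphi_g\le\varphi$ has the same sets $K_s$.

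For $g=\varepsilon\operatorname{dist}(\cdot,\partial P)$, the first term of $J(\varphi_g)$ is at least a positive multiple of $\varepsilon$, because $V(P)=L^2/2>0$. The second term is $O(\varepsilon^3)$, because $\varphi_g(y)=0$ for $|y|\ge\varepsilon$. Thus $\max J>0$ and $\sigma>0$.

If $g(x)>0$ at a point of a side with outer normal $n$, then $\varphi\ge g(x)$ on the ray $\mathbb R_+n$. This is impossible for an integrable Lipschitz function. So $g=0$ on $\partial P$, and continuity there follows from upper semicontinuity. ∎

Fix a maximizer, and write $K_s=K_s(\varphi)$ and $h_s=h_{K_s}$. Note that $K_{s'}\subset\operatorname{int}K_s$ for $s'>s$.

**Lemma 4.2.** *Let $s<\sigma$. In any toric model, the polygons $\frac1m\operatorname{Newt}(f)$, where $0\ne f\in R_m(K_s)$ and $m\ge1$, have dense union in $K_s$. Moreover, $V(K_s)>0$.*

*Proof.* Let $S$ be the set of pairs $(x,s)$, $s\ge0$, such that $x\in\frac1m\operatorname{Newt}(f)$ for some non-zero $f\in R_m(K_s)$. Products of sections and the concavity of $g$ show that its closure is convex. The closure contains $P\times\{0\}$, because a nef and big divisor has asymptotic order zero along every $D_n$. So it is the region under the graph of a concave function $\hat g\le g$.

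By construction, $R_m(K_s(\varphi_{\hat g}))\supset R_m(K_s)$ and $\varphi_{\hat g}\le\varphi$. Maximality gives $\varphi_{\hat g}=\varphi$, whence $\hat g=g$. The first assertion follows, since $\bigcup_{s'>s}K_{s'}$ is dense in $K_s$.

For the second, take $s<s'<\sigma$ and a non-zero $f\in R_m(K_{s'})$. For a sufficiently large fixed $p$ we have $f^{pj}H^0(Y,jL)\subset R_{(pm+1)j}(K_s)$ for all $j$. ∎

**Proposition 4.3.** *There is a toric model in which all the sets $K_s$, $0\le s\le\sigma$, are nef.*

*Proof.* Call an irreducible curve $C\not\subset D$ *fixed* if there are $s<\sigma$ and $\delta>0$ such that every section in $R_m(K_s)$, for every $m$, vanishes along $C$ to order at least $\delta m$.

Consider finitely many fixed curves. We may use the same $s$ for all of them. Choose $s'\in(s,\sigma)$, a rational polygon $K'$ with $K_{s'}\subset K'\subset K_s$, and a fan containing the normals of $K'$. The spaces $R_m(K')$ are the spaces of sections of the multiples of
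$$\textstyle\sum h_{K'}(n)D_n+\sum c_iE_i.$$
This divisor is big by Lemma 4.2, and our curves lie in its negative part. By Lemma 3.2 there are at most $q$ of them. So there are finitely many fixed curves in all, and some toric model has all of them among its curves $E_i$.

We work in this model. Let $s<\sigma$. A non-zero $f\in R_m(K_s)$ gives the effective divisor $L_{K_s}+\frac1m\operatorname{div}f$. For any irreducible curve $C$ other than the $E_i$, the coefficient of $C$ in this divisor can be made arbitrarily small. For $C=D_n$ this follows from Lemma 4.2, and otherwise it holds because $C$ is not fixed. Hence $L_{K_s}\cdot C\ge0$. Also $L_{K_s}\cdot E_i\ge0$ by (4). The case $s=\sigma$ follows by passing to the limit. ∎

From now on we use this model. Its web is the one in Theorem 1.1. By Lemma 3.5, $V(K_s)=Q(K_s)$.

Put $H(s,\theta)=h_s(\cos\theta,\sin\theta)$ and $u(s,t)=h_s(1,t)$. These functions are concave and strictly decreasing in $s$. For $0<s<\sigma$ they are locally Lipschitz, and their derivatives in $s$ lie locally between two negative constants. Subscripts on $H$, $u$ and $\eta$ below denote derivatives.

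**Lemma 4.4.** *(a) $Q(K_\sigma)=0$.*

*(b) For almost all $\theta$, we have $1/H_s(s,\theta)\to0$ as $s\to\sigma$.*

*(c) Take any frame and an open interval $T$ such that no $n_i$ has the direction $(1,t)$ with $0\ne t\in T$. For every Lipschitz function $\eta$ with compact support in $(0,\sigma)\times T$,*
$$
\iint\Big(u_t\eta_t-\tfrac13u_s^{-3}\eta_s\Big)\,ds\,dt+\sum_{n_i=(1,0)}\int\big(u(s,0)-c_i\big)_+\,\eta(s,0)\,ds=0. \tag{6}
$$

*Proof.* (a) Suppose that $V(K_\sigma)>0$. Add $\varepsilon\operatorname{dist}(\cdot,\mathbb R^2\setminus K_\sigma)$ to $g$. The first term of $J$ grows by at least a positive multiple of $\varepsilon$. The function $\varphi$ changes by $O(\varepsilon)$, and only for $|y|<\varepsilon$. This contradicts the maximality.

(b) If $v$ is increasing and absolutely continuous with $v(0)=0$, then
$$\max_s\big(s-rv(s)\big)\le\int(1-rv')_+\,ds,$$
with equality for convex $v$. Hence
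$$
\int_0^\infty\max_s\big(s-rv(s)\big)\,r\,dr\le\frac16\int (v')^{-2}ds, \tag{7}
$$
again with equality for convex $v$. In polar coordinates, $\varphi=\max_s(s-rv(s))$ with $v(s)=H(0,\theta)-H(s,\theta)$. Therefore
$$\int\varphi\,dy=\frac16\iint H_s^{-2}\,ds\,d\theta .$$
Replace $g$ by $\min(g,\sigma-\delta)$. By (a), the first term of $J$ decreases by $o(\delta)$. The integral of $\varphi$ decreases by at least $\frac\delta6\int\lim_{s\to\sigma}H_s^{-2}\,d\theta$. So the last integral vanishes.

(c) Put $\tilde h_s(y)=h_s(y)+\varepsilon y_1\eta(s,y_2/y_1)$ for $y_1>0$, and $\tilde h_s=h_s$ elsewhere. For small $\varepsilon$ this is still decreasing in $s$, though it need not be convex in $y$. Let
$$\tilde\varphi(y)=\max_s\big(s+\tilde h_s(y)\big)-h_P(y).$$
Then $K_s(\tilde\varphi)$ contains $\tilde K_s=\{x:\langle y,x\rangle\le\tilde h_s(y)\text{ for all }y\}$. By Lemma 3.5, $V(K_s(\tilde\varphi))\ge Q(\tilde K_s)$.

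Aleksandrov's variational lemma [18, §7.5] says that the first variation of the area of such an intersection of half-planes is the integral of the perturbation against $S_{K_s}$. Thus
$$|\tilde K_s|=|K_s|-\varepsilon\int u_t\eta_t\,dt+o(\varepsilon),$$
with difference quotients bounded uniformly in $s$. We also have $h_{\tilde K_s}(n_i)\le\tilde h_s(n_i)$. Finally, we bound $\int\tilde\varphi$ by (7), noting that $H_s^{-2}d\theta=u_s^{-2}dt$.

Altogether, $J(\tilde\varphi)\ge J(\varphi)-\varepsilon\Lambda+o(\varepsilon)$, where $\Lambda$ is the left hand side of (6). Since $\varepsilon$ may have either sign, $\Lambda=0$. ∎

## 5. Proof of Theorem 1.1

Let $Z=(0,\sigma)\times S^1$, with coordinates $(s,\theta)$, and let $\theta_i$ be the direction of $n_i$. The *cuts* are the sets $\{\theta=\theta_i,\ h_s(n_i)>c_i\}$. The *marked points* are the points of $Z$ where $\theta=\theta_i$ and $h_s(n_i)=c_i$. Let $Z^*$ be the complement of the marked points.

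### Step 1. The local solution on $Z^*$

Near a point of $Z^*$ off the cuts, (6) is a uniformly elliptic equation in divergence form without a source. By the De Giorgi–Nash and Schauder theorems [11], its Lipschitz solution $u$ is smooth, and
$$
u_{tt}+u_s^{-4}u_{ss}=0. \tag{8}
$$

Near an unmarked point of a cut, choose a frame in which its direction is $(1,0)$. The source in (6) is $ku-\gamma$, where $k$ is the number of indices whose cuts contain the point and $\gamma$ is the sum of their $c_i$. Put $\tilde u=u$ and $\tilde\eta=\eta$ for $t\le0$. For $t\ge0$ put
$$
\tilde u(s,t)=(1-kt)\,u\Big(s,\frac t{1-kt}\Big)+\gamma t,\qquad \tilde\eta(s,t)=(1-kt)\,\eta\Big(s,\frac t{1-kt}\Big).
$$
A change of variable and an integration by parts give
$$
\int\tilde u_t\tilde\eta_t\,dt=\int u_t\eta_t\,dt+(ku-\gamma)\eta\big|_{t=0},\qquad \int\tilde u_s^{-3}\tilde\eta_s\,dt=\int u_s^{-3}\eta_s\,dt .
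$$
So $\tilde u$ solves the equation without a source, and it is smooth. We use these *reglued charts* along the cuts.

Differentiating (8) twice in $s$, we obtain a linear homogeneous elliptic equation for $u_{ss}\le0$. By the strong maximum principle, the zero set of $u_{ss}$ is open and closed in $Z^*$. By Lemma 4.4(b) it is empty. Thus $u_{ss}<0<u_{tt}$ in every chart.

In each chart put
$$x=(u-tu_t,\;u_t),\qquad y=-(1,t)/u_s.$$
Then $\langle y,dx\rangle=-ds$, and (8) gives
$$
dx_1\wedge dx_2=u_su_{tt}\,ds\wedge dt=dy_1\wedge dy_2\ne0. \tag{9}
$$
Before regluing, $x$ is the point of $\partial K_s$ with outer normal $\theta$, and $y=-\nabla g(x)$. On a cut, the corresponding face of $K_s$ is a segment of lattice length $ku-\gamma$.

Set $a=y_2+ix_1$ and $b=-y_1+ix_2$. By (9), and since $\langle y,dx\rangle$ is closed, $da\wedge db=0$. So the immersion $F=(a,b)$ is holomorphic for a unique complex structure. The form $\operatorname{Im}(\overline{da}\,db)=\langle dx,dy\rangle$ is positive definite, because $g$ is concave with Hessian determinant $1$. Regluing acts by the duality
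$$
(a,b)\mapsto(a,\ b-ka+i\gamma). \tag{10}
$$
Thus we have a multivalued local solution on $Z^*$. The branch in the theorem is the one before regluing.

### Step 2. The marked points

We use the following observation twice. If a non-constant holomorphic function on an annular end has a finite limit at this end, then the end is conformally a puncture. Otherwise the reflection principle would make the function constant.

Consider a marked point corresponding to a pair $(n,c)$ which occurs $k$ times. Take a frame with $n=(1,0)$. By (10), $a$ is single-valued near the point. It tends to $ic$, since $u_t$ and $1/u_s$ are bounded. So the point is a puncture. The zero set of $\operatorname{Re}a$ is the line $t=0$, hence $w=a-ic$ is a local coordinate.

By (10), $\tau=db/da$ changes by $\pm k$ around the point. The function $e^{2\pi i\tau/k}$ is single-valued and bounded, with winding number $\pm1$. Hence it has a simple zero, which gives (2).

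### Step 3. The set $K=K_\sigma$ is a point

Consider the convex function $N=\varphi+h_P$. Off the cuts, $x$ is a subgradient of $N$ at $y$. By Lemma 4.4(b), these points $y$ cover a neighbourhood of $0$ up to a null set. The map $y\mapsto x$ is injective and preserves area by (9). So the Monge–Ampère measure of $N$ is at least the Lebesgue measure near $0$.

By Aleksandrov's theorem (see [10]), a convex function of two variables with this property is strictly convex. Since $K=\partial N(0)$, it follows that
$$
\text{the supergradients of $g$ at $x$ tend to $0$ as $x\to K$.} \tag{11}
$$

By Lemmas 3.4 and 4.4(a), $K$ is a possibly degenerate polygon. Suppose that it has a side of Euclidean length $\lambda$ with outer unit normal $e$. Put
$$\mu=\sum|n_i|\,\big(h_K(n_i)-c_i\big)_+,$$
where the sum is over the $n_i$ of direction $e$. We claim that $\lambda\le\mu$.

Choose Euclidean coordinates in which the side is $\{0\}\times[0,\lambda]$ and $e=(1,0)$. Fix a small $\beta>0$, and consider the rectangle $(0,\delta)\times[\beta,\lambda-\beta]$ as $\delta\to0$. Let $-y$ be a supergradient of $g$ at a point $x$ of the rectangle. Then $y\ne0$, and $\langle y,x-x'\rangle\ge0$ for both ends $x'$ of the side. Hence $|y_2|\le y_1\delta/\beta$, and $|y|=o(1)$ by (11).

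These vectors $y$ lie in a triangle of area $o(\delta)$, which contains no direction $\theta_i$ except possibly $e$. By (9), the points of the rectangle with $y$ not parallel to $e$ have area $o(\delta)$. The other points lie on the faces of the sets $K_s$ with normal $e$, and these faces have length $\mu+o(1)$. So $(\lambda-2\beta)\delta\le\mu\delta+o(\delta)$, which proves the claim.

It follows that all the normals of $K$ are among the $n_i$, so $K^\Delta=K$. By (4) and nefness, $L_K\cdot D_n=0$ for all $n$, and $L_K^2=0$. Next,
$$
L-L_K=\sum_n\big(h_P(n)-h_K(n)\big)D_n+\sum_i\big(c_i-h_K(n_i)\big)_+E_i
$$
is orthogonal to $L_K$ by (4). Thus $L\cdot L_K=0$, and $L_K\equiv0$ by the Hodge index theorem. Therefore $h_K(n_i)\le c_i$ for all $i$. By the claim, $K$ has no sides. So $K=\{x_0\}$, where $x_0\in\operatorname{int}P$ and $\langle n_i,x_0\rangle\le c_i$. Together with Step 2, this proves (ii).

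### Step 4. The point $o$

Near the end $s=\sigma$, the only cuts are those with $c_i=\langle n_i,x_0\rangle$. In this step we replace $F$ by $F-ix_0$. The maps (10) for these cuts are then linear. Let $M$ be the resulting monodromy. By (11), $F\to0$ at this end.

There is a non-zero $M$-invariant product of real linear forms. If $M$ has finite order, take the product over an orbit. Otherwise take $\det(v,Mv)$. No non-zero real linear form is constant on $F$, because $\tau=db/da$ is not real. So this product, evaluated on $F$, is a non-zero single-valued function tending to $0$. Hence the end is a puncture, which we call $o$.

Small loops around $o$ are arbitrarily short in the hyperbolic metric of the punctured disc. By the Schwarz–Pick lemma applied to $\tau$, $M$ is not hyperbolic. Two cases remain.

- *$M$ has infinite order.* In a suitable frame it acts by $a\mapsto\pm a$ and $\tau\mapsto\tau+k$ with $k\ne0$. Then $a=w^\alpha$ in some coordinate, where $2\alpha$ is a positive integer. As in Step 2, $k>0$ and $\tau$ has the form (2). Also $b=\tau a+O(|a|)$.
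- *$M$ has finite order.* By the removable singularity theorem on a finite cover, $\tau$ has a limit $\tau_0$ in the upper half-plane, fixed by $M$. The monodromy multiplies $b-\bar\tau_0a$ by a root of unity. So $b-\bar\tau_0a=w^\alpha$ with $\alpha>0$ in some coordinate, and $b-\tau_0a=o(|w|^\alpha)$.

In both cases the analytically continued vector $y$ makes on average $\alpha$ turns per circuit around $o$. Before regluing, $y$ makes one turn along a circle $s=\text{const}$. Each regluing acts on $y$ by a conjugate of $(y_1,y_2)\mapsto(y_1+ky_2,y_2)$ with $k>0$, and this map never increases the argument. Hence $\alpha\le1$.

Thus $o$ is a seven-brane of one of the types listed in §1, or else $M=1$, $\alpha=1$ and $o$ is regular. The latter holds if no cut reaches $o$. This proves (iii).

### Step 5. The boundary

The surface $\Sigma=Z\cup\{o\}$ is simply connected. By (1), $s$ is a non-constant bounded superharmonic function on it. So we may identify $\Sigma$ with the open unit disc.

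Fix a direction $e$, and choose unimodular coordinates in which it is the direction of $n=(1,0)$. If $e$ is rational, we use a frame. Let $\{h\}\times[p^-,p^+]$ be the corresponding face of $P$, possibly a vertex. We claim that, for small $\varepsilon$ and for $l_0$ close to $h$, the function $a$ maps $U=\{x_1>l_0,\ |y_2|<\varepsilon\}\subset\Sigma$ bijectively onto the rectangle
$$
\Pi=\{t+il:\ |t|<\varepsilon,\ l_0<l<h\}.
$$

Near the face, any supergradient $-y$ of $g$ at $x$ satisfies $\langle y,x-x_0\rangle\ge\sigma/2$. If also $|y_2|<\varepsilon$, then the direction of $y$ is close to $e$. So $U$ meets no cuts except those of direction $e$, and $a$ is holomorphic on $U$.

By concavity, $g$ is at least a positive multiple of the distance to $\partial P$. Hence the slopes of $g$ at the ends of the chords $x_1=l$ are bounded away from zero. So for $t+il\in\Pi$, the function $g(l,x_2)+tx_2$ attains its maximum inside the chord. There $g$ has a supergradient $-y$ with $y_2=t$, which gives a point of $U$ with $a=t+il$. For $t\ne0$ this point is unique, because $g$ is smooth and strictly concave near it. For $t=0$ it is determined by $h_s(n)=l$. The claim follows.

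After regluing, $\operatorname{Im}b$ is a bounded harmonic function on $\Pi$. As $l\to h$, the function $g$ tends to $0$ uniformly on the chord. So $\operatorname{Im}b$ has the boundary value $p^-$ for $t<0$, and $p^+-\sum_{n_i=n}\ell_i$ for $t>0$. The difference $\lambda$ of these values is $L\cdot D_n$ if $n$ is a ray of the fan, and $0$ otherwise. By the reflection principle,
$$
b-\frac\lambda\pi\log(a-ih)
$$
extends holomorphically across the upper side of $\Pi$. Thus $dF$ is real on this side and has at most one pole there, with residue $\lambda n^\perp/\pi$.

At the upper side of $\Pi$ we have $s\to0$. Hence the map $a^{-1}:\Pi\to\Sigma$ extends by reflection across this side, with non-zero derivative, and sends it to an arc of the unit circle. It remains to show that these arcs cover the circle.

Let $z_j\in\Sigma$ tend to a boundary point. We may assume that $\theta(z_j)$ tends to a direction $e$, and we use the chart constructed for $e$. Fix $l_1\in(l_0,h)$. On the set $\{|y_2|=\varepsilon/2,\ x_1\ge l_1\}$, the function $y_1$ is bounded. So on this set the angle between $y$ and $e$ is bounded away from zero.

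Follow the circle $s=s(z_j)$ from the direction $e$ to $z_j$. As $j\to\infty$, we have $x_1\to h$ and $\theta\to e$ uniformly on this path. Hence for large $j$ the path stays in $U\cap\{|y_2|<\varepsilon/2\}$. So $\lim z_j$ lies on the arc constructed for $e$.

We have obtained a global solution satisfying (i). Theorem 1.1 is proven.

## 6. Large polygons (proof of Proposition 1.2)

For large $d$ we have $L^2>0$ and $L\cdot D_n\ge0$. By (3), applied to $d$ times a fixed interior point of $P_0$, $L$ is nef. Let $\varphi$ be a maximizer. We work in the given toric model. The positive constants $c,C$ below do not depend on $d$.

By Lemma 3.5, $V(K)\ge|K|-\frac12\sum\ell_i^2$. Testing $J$ on $\varphi_g$ with $g=\varepsilon d\operatorname{dist}(\cdot,\partial P)$ and a small fixed $\varepsilon$, we get $J(\varphi)\ge cd^4$. Since $J(\varphi)\le\sigma|P|-\int\varphi$, it follows that $\sigma\ge cd^2$ and $\int\varphi\le\sigma|P|$.

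Let $x\in K_\sigma$. Then $\varphi\ge(\sigma-h_{P-x})_+$, so $\int\varphi\ge\frac13\sigma^3|(P-x)^\circ|$, where ${}^\circ$ denotes the polar polygon. Therefore
$$|(P_0-x/d)^\circ|\le C.$$
This confines $x/d$ to a fixed compact subset of $\operatorname{int}P_0$. Hence $\langle n_i,x\rangle<c_i$ for all $i$ when $d$ is large.

For $s<\sigma$, choose a rational point $x'\in K_s$ satisfying the same inequalities. For suitable $m$, the monomial $z^{mx'}$ lies in $R_m(K_s)$. As a section of $mL$, it vanishes only on $D$ and the $E_i$. So every fixed curve is one of the $E_i$, and the proof of Proposition 4.3 applies to the given model. Since $\langle n_i,x_0\rangle<c_i$ for all $i$, the point $o$ is regular. ∎
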